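# Infinitely many solutions of critical N-Laplacian problems on arbitrary smooth bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Ω ⊂ ℝ^N, N ≥ 2, be a bounded C² domain. We prove that the Dirichlet problem for
$$-\Delta_N u=\lambda|u|^{N-2}u\,\exp\big(|u|^{N/(N-1)}+|u|^q\big),\qquad \tfrac1{N-1}<q<\tfrac N{N-1},$$
has infinitely many solutions for every λ > 0. The same holds for a general class of odd nonlinearities of critical Trudinger–Moser growth. This is the counterpart, in the borderline case p = N, of the theorems of Devillanova–Solimini and Cao–Peng–Yan on the Brezis–Nirenberg problem. The main step is an a priori bound for solutions of bounded energy and arbitrary sign. It follows from a Pohozaev identity with a vector field built from Moser functions on disjoint annuli.

## 1. Introduction

Throughout, N ≥ 2, Ω ⊂ ℝ^N is a bounded domain with C² boundary, and
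$$\sigma=\frac1{N-1},\qquad N'=\frac N{N-1}=1+\sigma,\qquad W=W^{1,N}_0(\Omega),\qquad \|u\|=\|\nabla u\|_{L^N}.$$
We study
$$-\Delta_Nu=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{P}$$
where f is odd and continuous. With $F(t)=\int_0^tf$, the energy is $E(u)=\frac1N\|u\|^N-\int_\Omega F(u)$. The model nonlinearity is
$$f(t)=\lambda|t|^{N-2}t\,e^{\alpha|t|^{N'}+a|t|^q},\qquad \lambda,\alpha>0,\quad 0<q<N'. \tag{1.1}$$
Its growth is critical, and the Palais–Smale condition is available only below a fixed level. The question is whether (P) nevertheless has infinitely many solutions when Ω has no symmetry.

### Previous results

*Critical powers.* For $-\Delta_pu=\lambda|u|^{p-2}u+|u|^{p^*-2}u$ with p < N, there are infinitely many solutions on every smooth bounded domain and for every λ > 0 in the following cases: p = 2 and N ≥ 7 (Devillanova–Solimini [DS]), and more generally N > p² + p (Cao–Peng–Yan [CPY]).

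*Existence for p = N.* Adimurthi [A] found a positive solution below the first eigenvalue. For N = 2, de Figueiredo–Miyagaki–Ruf [dFMR] found a solution by linking. Yang–Perera [YP] and Ho–Perera [HP] extended the linking method to N ≥ 3 using the cohomological index. These methods work below the compactness threshold and give finitely many solutions.

*Multiplicity for p = N = 2.* For (1.1) with a > 0, q > 1 and small λ, Adimurthi–Yadava [AY1] found a sign-changing solution on a general domain. They found infinitely many solutions on the disc; see also Pereira [Pe]. They also showed that for q ≤ 1 and small λ the disc carries no radial sign-changing solution [AY2].

*Compactness for p = N = 2.* The blow-up analysis of Druet [D] and Druet–Thizy [DT] concerns positive solutions. Sign-changing solutions behave differently. They can blow up over a nonzero weak limit as q ↓ 1 (Grossi–Mancini–Naimen–Pistoia [GMNP]). For a = 0 and perturbed coefficients, their bubbles can cluster (Martinazzi–Thizy–Vétois [MTV]).

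To my knowledge, infinitely many solutions of (P) with f as in (1.1) were not known on a general domain for any value of the parameters, even for N = 2.

### New results

We make two assumptions, both only at infinity.

**(F1)** There are $a_1,a_2>0$ such that $F(t)>0$ and $a_1t^\sigma\le \kappa(t):=f(t)/F(t)\le a_2t^\sigma$ for large t.

**(F2)** $\displaystyle \Theta(t):=N'\,\frac{F(t)\log F(t)}{f(t)}-t\to+\infty$ as $t\to+\infty$.

Condition (F1) implies that log F(t) is comparable to $t^{N'}$, so the growth is critical.

**Theorem 1.** *Let f be odd and continuous and satisfy (F1) and (F2). Then (P) has solutions $u_j\in C^1(\overline\Omega)$ with $E(u_j)\to\infty$. In particular this holds for (1.1) whenever λ, α, a > 0 and $\frac1{N-1}<q<\frac N{N-1}$.*

For large τ, let $F_\tau$ be the even C¹ function with
$$F_\tau(t)=F(t)\quad(0\le t\le\tau),\qquad F_\tau(t)=F(\tau)e^{\kappa(\tau)(t-\tau)}\quad(t>\tau).$$
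Put $F_\infty=F$ and $f_\tau=F_\tau'$. Let $(P_\tau)$ and $E_\tau$ be the corresponding problem and energy. For τ < ∞ the problem is subcritical.

**Theorem 2.** *Under the same assumptions, for every L > 0 there is $\tau_L<\infty$ with the following property. If $\tau_L\le\tau\le\infty$ and u solves $(P_\tau)$ with $E_\tau(u)\le L$, then $\|u\|_\infty\le\tau_L$. In particular, u solves (P) and $E(u)=E_\tau(u)$.*

By elliptic regularity, the solutions of (P) with E ≤ L therefore form a compact subset of $C^1(\overline\Omega)$.

For N = 2 the restriction q > 1 in Theorem 2 is sharp (Section 7). We do not decide whether there are infinitely many solutions when q ≤ 1/(N−1) or a = 0. That range plays the role of the low dimensions excluded in [DS, CPY].

### Method

As in Ho and Perera [HP], we replace the missing eigenspace decomposition of $\Delta_N$ by sets defined through the cohomological index. We use this to push minimax levels to infinity. Moser's truncated logarithms also appear in both papers.

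In [HP] a Moser function ω is a test function that keeps one level below the compactness threshold. That cannot work for levels tending to infinity. We use it instead to *deform the domain*, along the field $\omega(x)(x-y)$. This field has logarithmically large divergence, while the trace-free part of its derivative stays bounded. Such fields can be added over disjoint annuli without increasing that bound. One Pohozaev identity then handles clusters, towers and boundary bubbles of both signs at once.

The plan of proving uniform bounds for subcritical approximations is due to [DS]. The selection of points in Section 3 follows an idea used in [D]. The splitting of the right-hand side in Section 5 is in the spirit of Brezis–Merle [BM].

## 2. Preliminaries

We use the following known facts.

**(TM)** (Trudinger–Moser; see [M].) There are $\alpha_N,C>0$ such that $\int_\Omega e^{\alpha_N|v|^{N'}}\le C$ whenever $\|v\|\le1$. Moreover, $e^{|v|^{N'}}\in L^s(\Omega)$ for every v ∈ W and s < ∞.

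**(R)** For h ∈ L²(Ω), the solution w ∈ W of $-\Delta_Nw=h$ satisfies $\|w\|_\infty\le C_\Omega\|h\|_2^\sigma$. If h is bounded, then $w\in C^{1,\beta}(\overline\Omega)$ for some β > 0, with norm bounded in terms of Ω and $\|h\|_\infty$ [L].

**(H)** (Weak Harnack inequality [T].) If $V\in W^{1,N}(B_4)$ is continuous, bounded and nonnegative, and $-\Delta_NV\ge-C_0$, then $\int_{B_1}V^s\le C(1+V(0))^s$. Here s, C > 0 depend only on N and $C_0$.

**(Po)** (Pohozaev–Pucci–Serrin identity for C¹ solutions [DMS].) If $u\in C^1(\overline\Omega)$ solves $(P_\tau)$, X is a C¹ vector field and ν is the outer normal, then
$$\int_\Omega F_\tau(u)\operatorname{div}X=\int_\Omega\Big(\tfrac1N|\nabla u|^N\operatorname{div}X-|\nabla u|^{N-2}\langle DX\,\nabla u,\nabla u\rangle\Big)+\tfrac1{N'}\int_{\partial\Omega}|\nabla u|^NX\cdot\nu .$$
By mollification this holds for every Lipschitz field X on ℝ^N.

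**(I)** ([FR], [P]; see [HP, §2].) The cohomological index i of symmetric sets not containing 0 does not decrease under odd continuous maps. If O is a bounded closed symmetric neighbourhood of 0 in a k-dimensional space, then i(∂O) = k. The numbers
$$\lambda_k=\inf\Big\{\sup_{u\in\Sigma}\|u\|_{L^N}^{-N}:\ \Sigma\subset\{\|u\|=1\}\text{ symmetric},\ i(\Sigma)\ge k\Big\}$$
are eigenvalues of $-\Delta_N$, and $\lambda_k\to\infty$.

We also use the inequality
$$(|\xi|^{N-2}\xi-|\eta|^{N-2}\eta)\cdot(\xi-\eta)\ge2^{2-N}|\xi-\eta|^N \tag{2.1}$$
and the truncations $T_s(t)=\max\{-s,\min\{t,s\}\}$.

### The truncated nonlinearities

Fix $t_0\ge2N$ so large that for $t\ge t_0$
$$F(t)\ge e,\qquad 1\le a_1t^\sigma\le\kappa(t)\le a_2t^\sigma,\qquad \Theta(t)\ge0 .$$
From now on $\tau\in[t_0,\infty]$. **Constants c, C > 0 are independent of τ** unless indicated otherwise.

For $t\ge t_0$ put $g_\tau=\log F_\tau$ and $\kappa_\tau(t)=\kappa(\min\{t,\tau\})$. Then $g_\tau'=\kappa_\tau$ and $f_\tau=\kappa_\tau F_\tau$. Hence, for $t\ge t_0$,
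$$1\le\kappa_\tau(t)\le a_2t^\sigma,\qquad 1+t-t_0\le g_\tau(t)\le Ct^{N'},\qquad tf_\tau(t)\ge2NF_\tau(t). \tag{2.2}$$
Since $\kappa_\tau(t)$ is comparable to $\min\{t,\tau\}^\sigma$, we also have
$$\kappa_\tau(s)\ge c\,\kappa_\tau(t)\qquad\text{if } s,t\ge t_0\text{ and } s\ge t/2. \tag{2.3}$$
By (2.2), (TM) and (R), every weak solution of $(P_\tau)$ belongs to $C^1(\overline\Omega)$. We extend solutions by zero outside Ω.

Assumption (F2) enters through the function
$$Q_\tau(t)=N'F_\tau(t)g_\tau(t)-tf_\tau(t),\qquad t\ge t_0 .$$

**Lemma 3.**

(a) *On $[t_0,\infty)$ we have $Q_\tau\ge0$ and $F_\tau\le f_\tau\le F_\tau^2$.*

(b) *For every K there is $t_K$ such that $Q_\tau(t)\ge Kf_\tau(t)+F_\tau(t)g_\tau(t)^{1/N}$ whenever $t,\tau\ge t_K$.*

*Proof.* Let $\bar t=\min\{t,\tau\}$ and $s=\kappa(\bar t)(t-\bar t)\ge0$. Then $g_\tau(t)=\log F(\bar t)+s$ and
$$Q_\tau(t)/F_\tau(t)=\kappa(\bar t)\Theta(\bar t)+\sigma s\ge0 .$$
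Thus $f_\tau\le (N'/t)F_\tau g_\tau\le F_\tau^2$. Also $f_\tau\ge F_\tau$, because $\kappa_\tau\ge1$. This proves (a).

By concavity and $\log F(\bar t)\ge1$,
$$g_\tau(t)^{1/N}\le(\log F(\bar t))^{1/N}+s/N\le C\kappa(\bar t)+\sigma s,$$
where we used N′/N = σ. Hence $Q_\tau-F_\tau g_\tau^{1/N}\ge(\Theta(\bar t)-C)f_\tau$, and (b) follows from (F2). ∎

### The model nonlinearity

For (1.1), put φ = log f on [1,∞), where a > 0. Then $\phi'\sim\alpha N't^\sigma$ and $\phi''/\phi'^2=O(t^{-N'})$. Integration by parts and l'Hôpital's rule give
$$F=\frac{e^\phi}{\phi'}\big(1+O(t^{-N'})\big).$$
So $\kappa\sim\alpha N't^\sigma$, which gives (F1). Moreover,
$$\kappa\,\Theta=N'\log F-t\kappa=N'\phi-t\phi'+O(\log t)=a(N'-q)t^q+O(\log t).$$
Thus (F2) holds when σ < q < N′.

## 3. Finitely many concentration points

**Lemma 4.** *For every Λ there are constants ℓ and A, independent of τ, with the following property. If u solves $(P_\tau)$ and $\int_\Omega|uf_\tau(u)|\le\Lambda$, then there is a nonempty set Z ⊂ Ω of at most ℓ points such that*
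$$\operatorname{dist}(x,Z)^N\,F_\tau(u(x))\le A\qquad\text{for all }x\in\Omega .$$

*Proof.* **Step 1: each peak carries a fixed amount of mass.** We claim that there are $\gamma_0\ge 2t_0$ and $c_0>0$ such that the following holds. Let z ∈ Ω satisfy $\gamma:=|u(z)|\ge\gamma_0$, and put
$$\bar\kappa=\kappa_\tau(\gamma),\qquad \mu=\bar\kappa^{-1}F_\tau(\gamma)^{-1/N}.$$
If $F_\tau(u)\le2^NF_\tau(\gamma)$ on $B_{4\mu}(z)$, then
$$\int_{B_\mu(z)}|uf_\tau(u)|\ge c_0. \tag{3.1}$$

At points of $B_{4\mu}(z)$ where |u| > γ, (2.3) gives
$$c\bar\kappa(|u|-\gamma)\le g_\tau(|u|)-g_\tau(\gamma)\le N\log2 .$$
So $|u|\le\gamma+C_1/\bar\kappa\le2\gamma$ on this ball if $\gamma_0$ is large. By (2.3) again, $|f_\tau(u)|\le C\bar\kappa F_\tau(\gamma)$ there.

Test the equation with $\varphi\,T_\varepsilon(u)/\varepsilon$, where $0\le\varphi\in C_c^\infty(\mathbb R^N)$, and let ε → 0. This gives $-\Delta_N|u|\le|f_\tau(u)|$ in all of ℝ^N. Hence
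$$V(y)=C_1+\bar\kappa\big(\gamma-|u(z+\mu y)|\big)$$
satisfies, on $B_4$,
$$V\ge0,\qquad V(0)=C_1,\qquad -\Delta_NV\ge-C\bar\kappa^N\mu^NF_\tau(\gamma)=-C .$$
By (H) and Chebyshev's inequality, $V\le C_2$ on at least half of $B_1$ in measure.

On the corresponding half of $B_\mu(z)$ we have $|u|\ge\gamma-C_2/\bar\kappa\ge\gamma/2$, again for large $\gamma_0$. There (2.3) gives $\kappa_\tau(|u|)\ge c\bar\kappa$ and $g_\tau(|u|)\ge g_\tau(\gamma)-C$. Therefore
$$\int_{B_\mu(z)}|uf_\tau(u)|\ge c\mu^N\gamma\bar\kappa F_\tau(\gamma)=c\,\gamma\,\bar\kappa^{1-N}\ge c\,a_2^{1-N},$$
which proves (3.1).

**Step 2: selection.** By (2.2) we can fix $A\ge8^N$ so large that $F_\tau(t)>A(\operatorname{diam}\Omega)^{-N}$ implies $|t|\ge\gamma_0$.

Choose any $z_0\in\Omega$. Given $z_0,\dots,z_{j-1}$, let $\rho_j(x)=\min_{i<j}|x-z_i|$. If $\rho_j^NF_\tau(u)\le A$ on Ω, stop. Otherwise let $z_j\in\Omega$ be a maximum point of $\rho_j^NF_\tau(u)$. Put $d_j=\rho_j(z_j)$, and let $\gamma_j,\mu_j$ be the quantities of Step 1 at $z_j$.

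Then $\gamma_j\ge\gamma_0$ and $\mu_j\le F_\tau(\gamma_j)^{-1/N}<d_j/8$. On $B_{4\mu_j}(z_j)$ we have $\rho_j\ge d_j/2$, so maximality gives $F_\tau(u)\le2^NF_\tau(\gamma_j)$ there. Thus (3.1) holds at $z_j$.

Let 1 ≤ i < j. Then $|z_i-z_j|\ge d_j>8\mu_j$. Also $|z_i-z_j|\ge4\mu_i$, since otherwise
$$A<d_j^NF_\tau(\gamma_j)\le(4\mu_i)^N2^NF_\tau(\gamma_i)\le8^N .$$
So the balls $B_{\mu_j}(z_j)$, j ≥ 1, are disjoint. The process therefore stops with at most $1+\Lambda/c_0$ points. ∎

## 4. A vector field made of Moser functions

In the next lemma the points may be arbitrarily close to each other and to ∂Ω. The exact constants N in (c) and 1/N′ in (d) are essential.

**Lemma 5.** *For every ℓ there are $r_0,C>0$, depending only on ℓ and Ω, with the following property. Let Z ⊂ Ω be nonempty with at most ℓ points, and let $0<\varepsilon<r\le r_0$. Then there are a Lipschitz field X on ℝ^N and an open set U such that:*

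(a) *X·ν = 0 on ∂Ω;*

(b) $|U|+\int_\Omega|\operatorname{div}X|\le Cr$;

(c) $\displaystyle\operatorname{div}X(x)\ge N\log\frac r{\max\{\operatorname{dist}(x,Z),\varepsilon\}}-C$ *for a.e. x ∈ Ω;*

(d) $\frac1N\operatorname{div}X-\langle DX\,e,e\rangle\le\frac1{N'}\mathbf 1_U+Cr$ *a.e. in Ω, for all unit vectors e.*

*Proof.* **Disjoint annuli.** For each point of Z choose a nearest point of ∂Ω. List these boundary points and the points of Z, without repetition, as $y_1,\dots,y_J$, *with the boundary points first*. Thus J ≤ 2ℓ. Put $d_{ij}=|y_i-y_j|$ and
$$R=(\varepsilon,r)\setminus\bigcup_{i\ne j}[d_{ij}/2,\,2d_{ij}],\qquad R_i=\{t\in R:\ t<d_{ij}\text{ for all }j<i\}.$$
Each $R_i$ is a finite union of open intervals. Let $U_i=\{x:|x-y_i|\in R_i\}$ and $U=\bigcup_iU_i$.

The sets $U_i$ are pairwise disjoint. Indeed, if $x\in U_i$ and j < i, then $|x-y_i|<d_{ij}/2$. So $|x-y_j|\in(d_{ij}/2,3d_{ij}/2)$, and this interval misses R.

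**The field.** Define
$$\omega_i(x)=\int_{R_i}\mathbf 1_{\{t>|x-y_i|\}}\frac{dt}t,\qquad \omega=\sum_i\omega_i,\qquad X^0(x)=\sum_i\omega_i(x)(x-y_i).$$
Each interval of $R_i$ contributes one unnormalised Moser function to $\omega_i$. The function $\omega_i$ is Lipschitz, and
$$0\le\omega_i(x)\le\log^+\frac r{|x-y_i|}. \tag{4.1}$$
With $e_i=(x-y_i)/|x-y_i|$, we have almost everywhere
$$DX^0=\omega I-\sum_i\mathbf 1_{U_i}\,e_i\otimes e_i,\qquad \operatorname{div}X^0=N\omega-\mathbf 1_U .$$
By disjointness,
$$\tfrac1N\operatorname{div}X^0-\langle DX^0e,e\rangle=\sum_i\mathbf 1_{U_i}\Big((e\cdot e_i)^2-\tfrac1N\Big)\le\tfrac1{N'}\mathbf 1_U .$$
So $X^0$ satisfies (d). By (4.1), $|U|+\int|\operatorname{div}X^0|\le Cr^N$, which gives (b) for $r_0\le1$.

To prove (c), fix x and a nearest point $y_k\in Z$, and put $\rho=\max\{|x-y_k|,\varepsilon\}$. Let t ∈ R with t > 2ρ, and let i ≤ k be the least index with $d_{ik}<t/2$.

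We claim that $t\in R_i$. If $d_{ij}\le t$ for some j < i, then $d_{jk}<3t/2$. Since t ∈ R, we have $d_{jk}\notin[t/2,2t]$. Hence $d_{jk}<t/2$, contradicting the choice of i. This proves the claim.

Moreover $|x-y_i|\le\rho+d_{ik}<t$. So every such t contributes to some $\omega_i(x)$, and
$$\omega(x)\ge\int_{R\cap(2\rho,\infty)}\frac{dt}t\ge\log\frac r{2\rho}-J^2\log4 .$$
Thus $X^0$ satisfies (c).

**Boundary correction.** If $y_i\in Z$, a nearest boundary point precedes it in the list. So $R_i\subset(0,\operatorname{dist}(y_i,\partial\Omega))$, and $\omega_i=0$ on ∂Ω.

Let δ be the signed distance to ∂Ω. Choose $r_0$ so that δ is C² on the closed $2r_0$-neighbourhood of ∂Ω. For $y_i\in\partial\Omega$ and $|x-y_i|<2r_0$, put
$$\psi_i(x)=\delta(x)-\nabla\delta(x)\cdot(x-y_i).$$
Then $|\psi_i|\le C|x-y_i|^2$ and $|\nabla\psi_i|\le C|x-y_i|$. Define
$$X=X^0+\sum_{y_i\in\partial\Omega}\omega_i\,\psi_i\,\nabla\delta .$$
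On ∂Ω we have $(x-y_i+\psi_i\nabla\delta)\cdot\nabla\delta=\delta=0$, which gives (a).

Write $s=|x-y_i|$. The i-th correction vanishes for s ≥ r. For s < r its derivative is at most $Cs(1+\log(r/s))\le Cr$, by (4.1) and $|\nabla\omega_i|\le1/s$. Hence $|DX-DX^0|\le Cr$, and (b)–(d) hold for X. ∎

## 5. Proof of Theorem 2

Suppose the theorem fails for some L. Then for all large n there are $\tau_n\in[n,\infty]$ and solutions $u_n$ of $(P_{\tau_n})$ with
$$E_{\tau_n}(u_n)\le L,\qquad \|u_n\|_\infty>n .$$
Write $f_n,F_n,g_n,Q_n$ for $f_{\tau_n},F_{\tau_n},g_{\tau_n},Q_{\tau_n}$. Since $\|u_n\|^N=\int u_nf_n(u_n)$, (2.2) gives
$$2NL\ge\|u_n\|^N+\int_\Omega\big(u_nf_n(u_n)-2NF_n(u_n)\big)\ge\|u_n\|^N-C .$$
As $tf_n(t)\ge-C$, there is Λ with
$$\|u_n\|^N+\int_\Omega|u_nf_n(u_n)|\le\Lambda. \tag{5.1}$$
After passing to a subsequence, $u_n\to u_*$ weakly in W and almost everywhere. By (TM), $f(u_*)\in L^2(\Omega)$. Put
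$$B=1+C_\Omega\big(\|f(u_*)\|_2+1\big)^\sigma .$$

**Step 1: comparison with a regular function.** Fix $M\ge t_0$ and let n > M. Let $w_n\in W$ solve
$$-\Delta_Nw_n=h_n:=f(u_n)\mathbf 1_{\{|u_n|\le M\}},$$
and put
$$m_n=\int_{\{|u_n|>M\}}|f_n(u_n)|\in(0,\Lambda/M].$$
The functions $h_n$ are uniformly bounded, and $\limsup|h_n|\le|f(u_*)|$ almost everywhere. Fatou's lemma gives $\limsup\|h_n\|_2\le\|f(u_*)\|_2$. So by (R), for large n,
$$\|w_n\|_\infty\le B-1,\qquad \|\nabla w_n\|_\infty\le C(M). \tag{5.2}$$

Subtract the equations for $u_n$ and $w_n$ and test with $T_s(u_n-w_n)$. By (2.1),
$$\|T_s(u_n-w_n)\|^N\le2^{N-2}s\,m_n\qquad(s>0). \tag{5.3}$$
On $\{|u_n|\ge B\}$ we have $|T_1(u_n-w_n)|=1$. Hence (TM) and (5.3) give, for large n,
$$|\{|u_n|\ge B\}|\le C\exp(-3b\,m_n^{-\sigma}), \tag{5.4}$$
where b, C > 0 depend only on N and Ω. Now $m_n\le\Lambda/M$, the number M is arbitrary, and B does not depend on M. It follows that $|\{|u_n|\ge B\}|\to0$.

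**From now on fix $M=\max\{B,t_0\}$**, and put $D_n=\{|u_n|>M\}$. Then $|D_n|\to0$. For each S > M and n > S,
$$m_n\le|D_n|\max_{[0,S]}|f|+\Lambda/S .$$
Therefore
$$m_n\to0. \tag{5.5}$$
Constants below may depend on M and Λ, but not on n.

**Step 2: a local energy bound.** Testing the equation with $u_n-T_M(u_n)$ gives
$$\int_{D_n}|\nabla u_n|^N\le\int_{D_n}|u_n|f_n(|u_n|).$$
On $\Omega\setminus D_n$ we have $|u_n-w_n|<2M$. So (5.3) with s = 2M gives $\int_{\Omega\setminus D_n}|\nabla(u_n-w_n)|^N\le Cm_n$. Using (5.2), we obtain for every measurable set U
$$\int_{U\cap\Omega}|\nabla u_n|^N\le\int_{D_n}|u_n|f_n(|u_n|)+C(m_n+|U|). \tag{5.6}$$

**Step 3: the Pohozaev identity.** Let $Z_n$ be given by Lemma 4. Choose $\varepsilon_n\in(0,m_n)$ with $\varepsilon_n^N\max F_n(u_n)\le A$. For large n, apply Lemma 5 with $Z=Z_n$, $r=m_n$ and $\varepsilon=\varepsilon_n$, and call the resulting field and set $X_n$ and $U_n$.

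By (Po), Lemma 5(a),(d) and (5.1),
$$\int_\Omega F_n(u_n)\operatorname{div}X_n\le\frac1{N'}\int_{U_n\cap\Omega}|\nabla u_n|^N+Cm_n .$$
Since $|U_n|\le Cm_n$, (5.6) gives
$$\int_\Omega F_n(u_n)\operatorname{div}X_n\le\frac1{N'}\int_{D_n}|u_n|f_n(|u_n|)+Cm_n. \tag{5.7}$$

On $\Omega\setminus D_n$ the function $F_n(u_n)$ is bounded. By Lemma 5(b), this region contributes at least $-Cm_n$ to the left side of (5.7).

On $D_n$ we have $\max\{\operatorname{dist}(x,Z_n),\varepsilon_n\}^NF_n(u_n)\le A$. So Lemma 5(c) and (5.5) give, for large n,
$$\operatorname{div}X_n\ge g_n(|u_n|)-N\log\frac1{m_n}-C\ge g_n(|u_n|)-2N\log\frac1{m_n}\quad\text{a.e. on }D_n .$$

Insert these two bounds in (5.7) and multiply by N′ ≤ 2. We obtain
$$\int_{D_n}Q_n(|u_n|)\le C_*m_n+4N\log\frac1{m_n}\int_{D_n}F_n(u_n), \tag{5.8}$$
with $C_*$ independent of n.

**Step 4: contradiction.** Split $D_n$ into
$$D_n'=\{x\in D_n:\ g_n(|u_n|)\le b\,m_n^{-\sigma}\},\qquad D_n''=D_n\setminus D_n' .$$
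On $D_n'$, Lemma 3(a) gives $F_n(u_n)\le f_n(|u_n|)\le\exp(2b\,m_n^{-\sigma})$. By (5.4) and (5.5), for large n,
$$\int_{D_n'}F_n(u_n)\le\int_{D_n'}f_n(|u_n|)\le C\exp(-b\,m_n^{-\sigma})\le m_n^2. \tag{5.9}$$

On $D_n''$ we have $C|u_n|^{N'}\ge g_n(|u_n|)>b\,m_n^{-\sigma}\to\infty$. Also $\tau_n\to\infty$. So for large n, Lemma 3(b) applies throughout $D_n''$ with $K=C_*+1$. Using $Q_n\ge0$ on $D_n'$ and (5.9), we get
$$\int_{D_n}Q_n(|u_n|)\ge K(m_n-m_n^2)+(b\,m_n^{-\sigma})^{1/N}\int_{D_n''}F_n(u_n).$$

For large n, $(b\,m_n^{-\sigma})^{1/N}\ge4N\log(1/m_n)$. Comparing with (5.8) and using (5.9) once more,
$$m_n\le Km_n^2+4Nm_n^2\log\frac1{m_n}.$$
This is impossible, because $m_n>0$ and $m_n\to0$. Theorem 2 is proved. ∎

## 6. Proof of Theorem 1

In this section $t_0\le\tau<\infty$. Then $|f_\tau(t)|\le C_\tau e^{C_\tau|t|}$, and $E_\tau$ is an even C¹ functional on W.

It satisfies the Palais–Smale condition. Indeed, a Palais–Smale sequence $(v_j)$ is bounded, by the last inequality in (2.2). Along a subsequence, $v_j\to v$ weakly in W and strongly in L². By (TM), $f_\tau(v_j)$ is bounded in L². Testing with $v_j-v$ and using (2.1) gives $v_j\to v$ in W.

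For each k fix a k-dimensional subspace $Y_k\subset W$. Let $\Gamma_k$ be the set of odd continuous maps $\varphi:Y_k\to W$ that equal the identity outside some bounded set. Put
$$c_k(\tau)=\inf_{\varphi\in\Gamma_k}\ \sup_{v\in Y_k}E_\tau(\varphi(v)).$$

**Lemma 6.**

(a) *$0\le c_k(\tau)\le L_k$, where $L_k>0$ is independent of τ.*

(b) *If $c_k(\tau)>0$, then it is a critical value of $E_\tau$.*

(c) *For fixed τ, $c_k(\tau)\to\infty$ as k → ∞.*

(d) *For fixed k, the function $c_k$ is continuous on $[t_0,\infty)$.*

*Proof.* (a) The lower bound follows from φ(0) = 0. By (2.2), $F_\tau(t)\ge|t|^{2N}-C$ for all t. So on $Y_k$ we have $E_\tau(v)\le \frac1N\|v\|^N-\int|v|^{2N}+C$. The right side is bounded above and tends to −∞ as ‖v‖ → ∞. Now take φ = id.

(b) Suppose $c=c_k(\tau)>0$ is not a critical value. The equivariant deformation lemma [R, Theorem A.4] gives ε > 0 and an odd continuous map η : W → W that fixes $\{E_\tau\le0\}$ pointwise and sends $\{E_\tau\le c+\varepsilon\}$ into $\{E_\tau\le c-\varepsilon\}$. By the proof of (a), $\eta\circ\varphi\in\Gamma_k$ whenever $\varphi\in\Gamma_k$. This contradicts the definition of c.

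(c) Fix ρ > 0 and $\varphi\in\Gamma_k$. The set $O=\{v\in Y_k:\|\varphi(v)\|\le\rho\}$ is a bounded closed symmetric neighbourhood of 0. By (I), $\rho^{-1}\varphi(\partial O)$ is a compact symmetric subset of the unit sphere with index at least k. So it contains some u with $\int|u|^N\le1/\lambda_k$. In other words, $\varphi(Y_k)$ meets the linking set used in [HP].

Since $|F_\tau(t)|\le C_\tau|t|e^{C_\tau|t|}$, Hölder's inequality and (TM) give $\int F_\tau(\rho u)\le C(\tau,\rho)\lambda_k^{-1/N}$. Hence
$$c_k(\tau)\ge\rho^N/N-C(\tau,\rho)\lambda_k^{-1/N}.$$
Let k → ∞ and then ρ → ∞.

(d) Fix a compact interval $I\subset[t_0,\infty)$ and ε > 0. We claim that there is θ ∈ (1, 1+ε) such that, for all sufficiently close τ, τ′ ∈ I,
$$F_{\tau'}(t)\le\theta^{-N}F_\tau(\theta t)+\varepsilon\qquad\text{for all }t. \tag{6.1}$$

Since $tf_\tau-NF_\tau\ge-C$, we have $\frac d{d\theta}\big(\theta^{-N}F_\tau(\theta t)\big)\ge-C$ for θ ≥ 1. So we can fix θ ∈ (1, 1+ε) with
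$$F_\tau(t)\le\theta^{-N}F_\tau(\theta t)+\varepsilon/2\qquad\text{for all }t\text{ and }\tau .$$

For t ≥ max I we have $g_\tau(t)=\kappa(\tau)t+O(1)$, uniformly in τ ∈ I. If |τ − τ′| is small, then $\theta\kappa(\tau)-\kappa(\tau')\ge(\theta-1)/2$. Thus (6.1) holds for |t| ≥ S, where S depends only on I and θ. For |t| ≤ S we have $|F_{\tau'}-F_\tau|\le\varepsilon/2$ once |τ − τ′| is small enough. This proves (6.1).

By (6.1), $E_\tau(\theta u)\le\theta^N(E_{\tau'}(u)+\varepsilon|\Omega|)$ for all u. If $\varphi\in\Gamma_k$, then $v\mapsto\theta\varphi(v/\theta)$ also belongs to $\Gamma_k$. Therefore
$$c_k(\tau)\le(1+\varepsilon)^N\big(c_k(\tau')+\varepsilon|\Omega|\big).$$
Exchanging τ and τ′ and using (a) gives continuity. ∎

**Conclusion of the proof.** Let L > 0, and take $\tau_L\ge t_0$ from Theorem 2. By Lemma 6(c), choose k with $c_k(\tau_L)>L$. There are two cases.

*Case 1: $c_k(\tau)=L$ for some $\tau>\tau_L$.* By Lemma 6(b), $(P_\tau)$ has a solution u with $E_\tau(u)=L$. By Theorem 2, u solves (P) and E(u) = L.

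*Case 2: there is no such τ.* By Lemma 6(a),(d), we have $L<c_k(\tau)\le L_k$ for all $\tau\ge\tau_L$. Take $\tau=\max\{\tau_L,\tau_{L_k}\}$ and a critical point u of $E_\tau$ at level $c_k(\tau)$. By Theorem 2 with energy bound $L_k$, u solves (P), and $E(u)=c_k(\tau)>L$.

In both cases (P) has a solution with energy at least L. Since L is arbitrary, and the model (1.1) was checked in Section 2, Theorem 1 follows. ∎

## 7. Remark on the threshold

Let N = 2, let Ω be the unit disc, and let $f(t)=\lambda te^{t^2+|t|^q}$ with 0 < q ≤ 1 and λ small. Then (F1) holds, but the conclusion of Theorem 2 fails.

Indeed, for large τ the function $f_\tau$ is subcritical, $f_\tau(t)/t$ is strictly increasing on (0,∞), and $f_\tau'(0)<\lambda_1$. Nehari's classical method then gives a radial sign-changing solution of $(P_\tau)$. It minimises $E_\tau$ among radial functions u with $u^\pm\ne0$ and $E_\tau'(u)u^\pm=0$.

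The energy of this solution is at most the supremum of $E_\tau$ over the span of two fixed radial functions with disjoint supports. As in Lemma 6(a), this bound is uniform in τ. If the conclusion of Theorem 2 held, (P) would have a radial sign-changing solution, contradicting [AY2].

For q = 1 one has Θ(t) → 1/2. So in Theorem 2, condition (F2) cannot be weakened to liminf Θ > 0.
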